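\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\w}{\omega}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Symp}{Symp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of stability]{A short proof of stability for the symplectomorphism groups of rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
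Anjos, Li, Li and Pinsonnault showed that the symplectic cone of a rational $4$-manifold with Euler number at most $12$ is divided into polyhedral chambers on which the homotopy groups of the symplectomorphism group are constant. We give a short proof of this theorem. The Nakai--Moishezon criterion on which it depends is derived from one supporting hyperplane and an elementary inflation lemma. The groups are then compared through a lifting property, without stratifying any space of almost complex structures.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Intro}

Let $M$ be a rational surface, and let $\mC_M\subset H^2(M;\RR)$ be its symplectic cone, the set of classes of symplectic forms inducing the given orientation. For $u\in\mC_M$, write $\Omega_u$ for the space of symplectic forms in the class $u$ and $\Diff_u(M)$ for the group of diffeomorphisms fixing $u$. Cohomologous symplectic forms on $M$ are diffeomorphic, so by Moser's argument each $\w\in\Omega_u$ gives a principal bundle
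\begin{equation}\label{fibration}
\Symp(M,\w)\to\Diff_u(M)\to\Omega_u.
\end{equation}
Thus the dependence of $\Symp(M,\w)$ on $[\w]$ is governed by the spaces $\Omega_u$. D.~McDuff~\cite{McD01} introduced the method of comparing such spaces through the almost complex structures that their elements tame, using inflation to change the cohomology class. For small rational surfaces, the computations in~\cite{AM00,LP04,AP13} show that the homotopy type of $\Symp(M,\w)$ changes only along certain hyperplanes. The general statement is the following theorem of S.~Anjos, J.~Li, T.-J.~Li and M.~Pinsonnault.

\begin{thm}[{\cite[Theorem 1.1]{ALLP}}]\label{main}
Let $M$ be $S^2\times S^2$ or $\CP^2\#k\overline{\CP^2}$ with $0\le k\le 9$, and let $1\le n\le\infty$. There is a partition of $\mC_M$ into convex sets, the level $n$ chambers, with the following properties.
\begin{enumerate}[label=(\roman*)]
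\item Every chamber is cut out by finitely many linear inequalities.
\item If $n\geq2$ and $[\w]$, $[\w']$ lie in one chamber, then
\[\pi_i\Symp(M,\w)\cong\pi_i\Symp(M,\w')\qquad\text{for } 0\le i\le 2n-3.\]
If $n=\infty$, the two groups are weakly homotopy equivalent.
\end{enumerate}
\end{thm}

We use the same chambers as~\cite[Theorem 5.1]{ALLP}: two classes lie in one level $n$ chamber exactly when they admit the same homology classes of embedded symplectic spheres of square at least $-n$. One case needs an adjustment. For $k=9$ and $n=1$ these sets have infinitely many facets, and they must be subdivided for (i) to hold (Remark~\ref{nine}). This does not affect (ii).

The proof in~\cite{ALLP} rests on W.~Zhang's almost K\"ahler Nakai--Moishezon theorem~\cite{Zha17}, which is obtained from a study of the curve cone, a classification of negative curves and an iterated inflation process. It also uses the comparison of tame and compatible cones~\cite{LZ09}, the relative symplectic cone~\cite{DL10}, and the homological action of symplectomorphisms~\cite{LW12}. A space of almost complex structures is stratified by Fr\'echet submanifolds, and walls are crossed one at a time along a generic segment. The recent paper~\cite{AKP26} works in the same framework.

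In this note we prove Theorem~\ref{main} without these ingredients. We quote only the classification of symplectic forms on $M$ (Theorem~\ref{classification}), the existence of curves given by Seiberg--Witten theory (Theorem~\ref{RR}), and textbook facts. The earlier proof needs all of these as well. The main step is a direct proof of the tame form of Zhang's theorem.

\begin{thm}\label{tamecone}
Let $M$ be as in Theorem~\ref{main}, and let $J$ be tamed by a symplectic form in the class $u$. A class $v$ with $v^2>0$ and $u\cdot v>0$ contains a symplectic form taming $J$ if and only if $v\cdot C>0$ for every embedded $J$-holomorphic sphere $C$ with $C^2<0$.
\end{thm}

We do not construct a sequence of inflations leading from $u$ to $v$. If $v$ were outside the cone of taming classes, the segment from $u$ to $v$ would meet a supporting hyperplane of that cone. A single inflation along a suitable sphere crosses this hyperplane, which is absurd.

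The inflation lemma that we need is due to McDuff~\cite{McD01} and O.~Buse~\cite{Bus11}. A gap in its proof was pointed out in~\cite{ALLP} and closed by P.~Chakravarthy, J.~Payette and M.~Pinsonnault~\cite{CPP}. We include a short proof. It keeps the Thom form and logarithmic cutoff of these papers, but replaces the symplectic normal bundle by the Riemannian one, which is always $J$-invariant.

Given Theorem~\ref{tamecone}, we consider the space of triples $(\w,\w',J)$ in which $\w\in\Omega_u$ and $\w'\in\Omega_v$ both tame $J$. If $u$ and $v$ lie in one level $n$ chamber, general position and a partition of unity show that its projections to $\Omega_u$ and $\Omega_v$ are $(2n-1)$-connected. This compares any two classes of a chamber at once.

The hypothesis $\chi(M)\le12$ enters in two ways. It places the anticanonical class in the closed positive cone, which is used in Section~\ref{sec:tame}, and it gives the numerical estimates of Section~\ref{sec:finite}.

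\subsection*{Organization of the paper}
Section~\ref{sec:chambers} defines the chambers and shows that $\Diff_u(M)$ is constant on those of level $2$. Section~\ref{sec:finite} proves part (i) of Theorem~\ref{main}. Section~\ref{sec:tame} proves Theorem~\ref{tamecone} and identifies our chambers with those of~\cite{ALLP}. Part (ii) is proved in Section~\ref{sec:stability}.

\subsection*{Convention}
From now on $M$ is one of the manifolds in Theorem~\ref{main}, and $M_k=\CP^2\#k\overline{\CP^2}$. Poincar\'e duality is suppressed, and a curve and its class share a name. Linear inequalities may be strict or weak. Spaces of tensors and of diffeomorphisms carry the $C^\infty$ topology.

\section{Symplectic spheres and chambers of the symplectic cone}\label{sec:chambers}

\subsection{Canonical classes and reduced classes}
The intersection form of $M$ has $b^+=1$, so the set $\{x^2>0\}$ has two convex components. We often use the \emph{light cone lemma}: two nonzero classes in the closure of one component pair positively, unless they are proportional and of square zero.

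The canonical class $K$ of a symplectic form on $M$ is nonzero and has $K^2=12-\chi(M)\ge0$. Hence
\[\mP_K=\{x\in H^2(M;\RR)\mid x^2>0,\ K\cdot x<0\}\]
is one of the two components, and $-K\in\overline{\mP_K}$. Let $\mC_K$ be the set of classes of symplectic forms with canonical class $K$.

Let $H,E_1,\dots,E_k$ be the standard basis of $H_2(M_k;\ZZ)$, and put $K_0=-3H+\sum E_i$. Write $x=\nu H-\sum c_iE_i$, with $c_i=0$ for $i>k$. The class $x$ is \emph{reduced} if
\[x^2>0,\qquad c_1\ge\dots\ge c_k>0,\qquad \nu\ge c_1+c_2+c_3,\]
where the last inequality is required to be strict if $k\le2$. On $S^2\times S^2$, let $B,F$ be the classes of the factors, put $K_0=-2B-2F$, and call $x$ reduced if $x\cdot B\ge x\cdot F>0$. We denote the set of reduced classes by $\Delta$.

The following statements make up the classification of symplectic forms on~$M$. See \cite{LM96,McD98,LL01} for (a), \cite{LL01,LiLi02} and \cite[\S1]{KK17} for (b), and \cite[Theorem 4]{LL01} for~(c).

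\begin{thm}\label{classification}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Cohomologous symplectic forms are diffeomorphic and have the same canonical class.
\item We have $\Delta\subset\mC_{K_0}$, and each orbit of $\Diff^+(M)$ in $\mC_M$ contains exactly one reduced class.
\item The cone $\mC_K$ consists of the classes in $\mP_K$ that are positive on every smoothly embedded sphere $E$ with $E^2=K\cdot E=-1$.
\end{enumerate}
\end{thm}

In particular, $\mC_M$ is the disjoint union of the convex cones $\mC_K$.

\subsection{The level \texorpdfstring{$n$}{n} chambers}
Let $\mS_u$ be the set of classes of embedded spheres that are symplectic for some form in $\Omega_u$, and let $\mS_K=\bigcup_{u\in\mC_K}\mS_u$. By adjunction,
\begin{equation}\label{adj}
A^2+K\cdot A=-2\qquad\text{for all }A\in\mS_K.
\end{equation}
A superscript $\ge -n$ selects the classes of square at least $-n$. For $n=\infty$ it imposes no condition.

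\begin{dfn}
The level $n$ chamber of $u\in\mC_K$ is
\[\Sigma_n(u)=\{v\in\mC_K\mid v\cdot A>0\iff u\cdot A>0,\ \text{ for all } A\in\mS_K^{\ge-n}\}.\]
\end{dfn}

For each $n$, these sets are convex, they partition $\mC_M$, and $\Diff^+(M)$ permutes them.

Every $A\in\mS_K^{\ge-1}$ is positive on all of $\mC_K$. This follows from the light cone lemma if $A^2\ge0$, and from Theorem~\ref{classification}(c) if $A^2=-1$. Therefore $\Sigma_1(u)=\mC_K$. When $\chi(M)\le11$, Theorem~\ref{classification}(c) identifies $\mC_K$ with the ample cone of a del Pezzo surface, which is classically cut out by finitely many linear inequalities.

\begin{rmk}\label{nine}
On $M_9$, the class $E_9$ defines a facet of $\mC_{K_0}$, and it has infinitely many images under the diffeomorphisms fixing $K_0$. So $\mC_{K_0}$ is not cut out by finitely many linear inequalities. For $M=M_9$ and $n=1$, we take the partition in Theorem~\ref{main} to consist of the sets $\Sigma_2(u)$. Part (ii) makes no assertion when $n=1$.
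\end{rmk}

\subsection{Level 2 chambers and the group \texorpdfstring{$\Diff_u(M)$}{Diffu(M)}}

\begin{lma}\label{inDelta}
If $u$ is reduced, then $\Sigma_2(u)\subset\Delta$.
\end{lma}

\begin{proof}
On $M_k$, let $\Lambda$ consist of the classes $E_i-E_{i+1}$ for $1\le i<k$, together with $H-E_1-E_2-E_3$ if $k\ge3$. On $S^2\times S^2$, let $\Lambda=\{B-F\}$. By Theorem~\ref{classification}(c), a class in $\mC_{K_0}$ is reduced exactly when it is nonnegative on $\Lambda$.

Each $L\in\Lambda$ is the class of a smooth rational curve of square $-2$ for some projective structure on $M$ with canonical class $K_0$. Indeed, one can blow up two infinitely near points or three collinear points, or take the second Hirzebruch surface. The smooth Dehn twist along this sphere fixes $K_0$ and sends $L$ to $-L$. Hence $-L\in\mS_{K_0}^{\ge-2}$. Since $u\cdot(-L)\le0$, every $v\in\Sigma_2(u)$ has $v\cdot(-L)\le0$.
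\end{proof}

\begin{prp}\label{sameDiff}
If $v\in\Sigma_2(u)$, then $\Diff_u(M)=\Diff_v(M)$.
\end{prp}

\begin{proof}
We may assume that $u$ is reduced. Any $\phi\in\Diff_u(M)$ preserves the chamber of $u$. So $v$ and $\phi^*v$ are both reduced by Lemma~\ref{inDelta}, and they are equal by Theorem~\ref{classification}(b). Thus $\Diff_u(M)\subset\Diff_v(M)$. The hypothesis is symmetric in $u$ and $v$, so equality holds.
\end{proof}

\section{Negative spheres and the faces of the level \texorpdfstring{$n$}{n} chambers}\label{sec:finite}

In this section $K=K_0$. We first check that the quadratic condition in the definition of $\Delta$ can be replaced by a linear one.

\begin{lma}\label{Deltapoly}
The set $\Delta$ is cut out by finitely many linear inequalities.
\end{lma}

\begin{proof}
Only $M_k$ needs an argument. The linear conditions in the definition of a reduced class give
\[\textstyle\sum c_i^2\le c_1^2+c_2^2+7c_3^2\le(c_1+c_2+c_3)^2\le\nu^2.\]
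Equality throughout forces $k=9$ and $x\in\RR K$, in which case $K\cdot x=0$. Otherwise $x$ is reduced, and then $K\cdot x<0$. So we may replace $x^2>0$ by $K\cdot x<0$.
\end{proof}

Let $\mW$ be the set of classes $A\in\mS_K$ with $A^2\le-2$ that are positive on at least one reduced class. This set can be infinite. By a \emph{progression} we mean a set $A+\ZZ N$ of integral classes, where $N$ is a nonzero element of $\overline{\mP_K}$. The next lemma is close to \cite[Lemma 3.2]{ALLP} and to the list of negative curves in \cite[\S4]{Zha17}. Here a single use of the Cauchy--Schwarz inequality covers both signs of the degree.

\begin{lma}\label{progressions}
The set $\mW$ is covered by finitely many progressions.
\end{lma}

\begin{proof}
On $S^2\times S^2$, equation~\eqref{adj} for $A=aB+bF$ reads $(a-1)(b-1)=0$. Its solutions form two progressions. Assume now that $M=M_k$.

A class in $\mW$ of square $-2$ lies in $K^\perp$. The lattice $K^\perp$ is negative definite if $k\le8$, and $K^\perp/\ZZ K$ is negative definite if $k=9$. So these classes lie in finitely many progressions with $N=-K$.

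Let $A=aH-\sum b_iE_i\in\mW$ have square at most $-3$. Then $K\cdot A\ge1$, and \eqref{adj} gives
\begin{equation}\label{num}
\sum b_i(b_i-1)=(a-1)(a-2),\qquad \sum b_i\ge3a+1.
\end{equation}
The terms $b_i(b_i-1)$ are nonnegative, so each $a$ allows only finitely many classes. By the Cauchy--Schwarz inequality, the sum $s$ of any subcollection of the $b_i$ satisfies
\[q(s):=\tfrac19s^2-s-(a-1)(a-2)\le0.\]
The function $q$ decreases for $s\le\frac92$ and increases for $s\ge\frac92$, and
\[q(3a+1)=\tfrac19(6a-26),\qquad q(3a-1)=-\tfrac19(6a+8).\]
The first formula and~\eqref{num} rule out $a\ge5$. It remains to treat $a=-p\le-2$. In this case the second formula shows that the numbers $d_i=\max(-b_i,0)$ have sum at most $3p$. If all $d_i$ were at most $p$, every reduced class $x=\nu H-\sum c_iE_i$ would satisfy
\[\textstyle x\cdot A\le-p\nu+\sum d_ic_i\le-p\nu+p(c_1+c_2+c_3)\le0,\]
contrary to $A\in\mW$. Hence $b_j\le a-1$ for some $j$. Now \eqref{num} forces $b_j=a-1$ and $b_i\in\{0,1\}$ for $i\ne j$. Therefore
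\[\textstyle A=E_j-\sum_{i\ne j}b_iE_i+a(H-E_j)\]
lies in one of finitely many progressions with $N=H-E_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
The case $n=1$ was settled, or reduced to $n=2$, in Section~\ref{sec:chambers}. Let $n\ge2$ and assume that $u$ is reduced. Then $\Sigma_n(u)\subset\Delta$ by Lemma~\ref{inDelta}. A class in $\mS_K\setminus\mW$ is positive either everywhere or nowhere on $\Delta$. So $\Sigma_n(u)$ is cut out of $\Delta$ by the inequalities attached to classes in $\mW$.

Consider a progression $A+\ZZ N$. For each $x\in\Delta$ we have $x\cdot N>0$, so $x\cdot(A+mN)$ increases with $m$ from $-\infty$ to $+\infty$. Among the members of the progression that belong to $\mS_K^{\ge-n}$, take the first on which $u$ is positive and the last on which it is not, whenever they exist. On $\Delta$, the inequalities attached to these two members imply those attached to all the others. Lemmas~\ref{Deltapoly} and~\ref{progressions} complete the proof.
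\end{proof}

\section{Holomorphic curves, \texorpdfstring{$J$}{J}-inflation, and the tame cone}\label{sec:tame}

Let $J$ be tamed by a symplectic form with class $u$ and canonical class $K$. A \emph{curve} is the image of a simple $J$-holomorphic map from a closed connected surface. A class is \emph{effective} if it is a finite sum of classes of curves, where repetitions and the empty sum are allowed. A nonzero effective class pairs positively with $u$.

\subsection{Negative curves}
Distinct curves intersect nonnegatively. For any curve $C$, the adjunction formula \cite[\S2.6]{MS12} says that $C^2+K\cdot C$ equals $-2$ if $C$ is an embedded sphere and is nonnegative otherwise.

Curves are supplied by the wall crossing formula~\cite{LL95} together with Taubes' theorem~\cite{Tau00,LL99}. See \cite[\S2.1]{Zha17} for the formulation with an arbitrary tamed $J$.

\begin{thm}\label{RR}
If $A\in H_2(M;\ZZ)$ satisfies $A^2\ge K\cdot A$ and $u\cdot(K-A)<0$, then $A$ is effective.
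\end{thm}

The next lemma is proved in~\cite{Zha17}. We argue with the adjoint class $K+C$, as is customary for anticanonical rational surfaces; compare \cite[Lemma 3.10]{Zha16}.

\begin{lma}\label{negative}
Every curve $C$ with $C^2<0$ is an embedded sphere.
\end{lma}

\begin{proof}
Suppose not. Then $(K+C)\cdot C\ge0$, so $K+C$ is effective by Theorem~\ref{RR}. The same theorem shows that $-K$ is effective, because $K^2\ge0$ and $u\cdot K<0$. Since $-K\cdot C\le C^2<0$, the curve $C$ occurs in any expression of $-K$ as a sum of curves. Hence $-K-C$ is effective too. It follows that $K+C=0$, and so $C^2=K^2\ge0$, a contradiction.
\end{proof}

\subsection{Tame inflation}

\begin{lma}[\cite{McD01,Bus11,CPP}]\label{inflation}
Let $\w$ be a symplectic form taming $J$, and let $C$ be an embedded curve. If $t>0$ and $\w(C)+tC^2>0$, then $[\w]+tC$ contains a symplectic form taming $J$.
\end{lma}

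\begin{proof}
Use the $J$-invariant metric with $|\xi|^2=\w(\xi,J\xi)$. The orthogonal complement $N$ of $TC$ is a Hermitian line bundle of degree $C^2$. The exponential map identifies a neighbourhood of $C$ with a disc bundle in $N$, with projection $\pi$ and radial function $r$. Put $\sigma=\w|_C$ and $\lambda=C^2/\w(C)$, so that $1+t\lambda>0$. Choose a unitary connection on $N$ with Chern form $\lambda\sigma$. Its angular form $\alpha$, defined for $r>0$, restricts to $d\theta/2\pi$ on the fibres and satisfies $d\alpha=-\lambda\pi^*\sigma$.

Let $J_0$ be the almost complex structure on the total space of $N$ that is the lift of $J|_{TC}$ on horizontal spaces and is multiplication by $i$ on vertical spaces. It agrees with $J$ along $C$, so $J-J_0=O(r)$. We claim that there is a constant $c$ such that, for all unit vectors $\xi$ near $C$,
\begin{equation}\label{estimates}
-cr\le\pi^*\sigma(\xi,J\xi)\le1+cr,\qquad (dr\wedge\alpha)(\xi,J\xi)\ge-cr.
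\end{equation}
The first estimate holds because $\pi^*\sigma(\xi,J_0\xi)=|\pi_*\xi|^2$, and $\pi_*$ is an orthogonal projection along $C$. For the second, put $\beta=2\pi r\alpha$ and $\rho^2=dr(\xi)^2+\beta(\xi)^2$, with $\rho\ge0$. The forms $dr$ and $\beta$ are bounded, and $(dr\wedge\beta)(\xi,J_0\xi)=\rho^2$. Hence, for some constant $c_1$,
\[(dr\wedge\beta)(\xi,J\xi)\ge\rho^2-c_1r\rho\ge-\tfrac14c_1^2r^2.\]
Dividing by $2\pi r$ proves the claim.

Fix a smooth nonincreasing function $h$ with $|h'|\le1$ that equals $1$ on $(-\infty,-2]$ and $0$ on $[0,\infty)$. For small $\epsilon>0$, set $f(r)=h(\epsilon\log(r/\epsilon))$. Then $f=1$ near $r=0$, $f=0$ for $r\ge\epsilon$, and $r|f'|\le\epsilon$. The form
\[\eta=-d(f\alpha)=|f'|\,dr\wedge\alpha+\lambda f\,\pi^*\sigma\]
extends to a smooth closed form on $M$. Its integral over each fibre is $1$, so it is Poincar\'e dual to $C$. By~\eqref{estimates}, every unit vector $\xi$ satisfies
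\[(\w+t\eta)(\xi,J\xi)\ge\min(1,1+t\lambda)-tc(1+|\lambda|)\epsilon.\]
This is positive for small $\epsilon$. A closed form that tames $J$ is symplectic.
\end{proof}

\subsection{The tame cone}
The classes of symplectic forms taming $J$ form an open convex cone $\mK_J\subset\mP_K$.

\begin{proof}[Proof of Theorem~\ref{tamecone}]
The condition is clearly necessary. In this proof a \emph{sphere} is an embedded $J$-holomorphic sphere. Suppose that $v\in\mP_K$ is positive on all spheres of negative square. By the light cone lemma, it is positive on all spheres.

Assume that $v\notin\mK_J$. The segment from $u$ to $v$ then contains a boundary point $x$ of $\mK_J$. This point lies in $\mP_K$ and is positive on all spheres. A supporting hyperplane at $x$ gives a class $w\ne0$ with
\[w\cdot x=0,\qquad w\cdot z\ge0\quad\text{for all }z\in\mK_J.\]
Since $x^2>0$, we have $w^2<0$.

Let $C$ be a sphere, and choose $t>0$ with $(x+tC)\cdot C>0$. By Lemma~\ref{inflation}, $z+tC\in\mK_J$ for all $z\in\mK_J$ close to $x$. Letting $z\to x$ gives $w\cdot C\ge0$. Consequently, every class in the open convex cone
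\[U=\{z+sw\mid z\in\mK_J,\ s\ge0\}\]
is positive on all spheres.

The cone $U$ contains $u$, it contains classes of negative square, and it does not contain $0$. So it meets $\partial\mP_K\setminus\{0\}$ in a nonempty relatively open set. The quadric $\{y^2=0\}$ has a nonzero rational point, namely $H-E_1$ or $F$, and hence its rational points are dense. We can therefore choose a nonzero integral class $y\in U\cap\partial\mP_K$. We can also arrange that $y$ is not proportional to $K$: this is a restriction only on $M_9$, where it excludes a single ray of a $9$-dimensional quadric. The light cone lemma then gives $K\cdot y<0$.

By Theorem~\ref{RR}, $y$ is effective. Since $y^2=0$, one of its components $C$ has $y\cdot C\le0$. As $y\in U$, the curve $C$ is not a sphere, so $C^2\ge0$ by Lemma~\ref{negative}. The light cone lemma now shows that $C$ is a positive multiple of $y$. But then $C^2+K\cdot C<0$, and $C$ is a sphere by adjunction. This contradiction proves that $v\in\mK_J$.
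\end{proof}

\subsection{Generic almost complex structures}\label{generic}
We recall the standard consequence of the Sard--Smale theorem for simple curves; see \cite[Chapter 3]{MS12} and \cite[Chapter 4]{Wen}. Let $J_t$, $t\in D^d$, be a continuous family of almost complex structures, and let $Q$ be a compact subset of the interior of $D^d$. After an arbitrarily small perturbation fixing the family on $\partial D^d$, every embedded $J_t$-holomorphic sphere $C$ with $t\in Q$ satisfies
\begin{equation}\label{index}
2C^2+2+d\ge0.
\end{equation}
Indeed, the left side is the dimension of the parametrized moduli space. When $d=0$, the perturbation can be supported in any given open subset of $M$, and \eqref{index} then holds for the spheres meeting that subset.

We can now check that our chambers are those of~\cite{ALLP}. The first assertion below is a case of \cite[Theorem 2.7]{DL10}.

\begin{cor}\label{samechambers}
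If $v\in\mC_K$, then $\mS_v=\{A\in\mS_K\mid v\cdot A>0\}$. For $u,v\in\mC_M$ and $1\le n\le\infty$, we have $v\in\Sigma_n(u)$ if and only if $\mS_u^{\ge-n}=\mS_v^{\ge-n}$.
\end{cor}

\begin{proof}
Let $S$ be an embedded $\w$-symplectic sphere, where $[\w]\in\mC_K$, and suppose that $v\cdot S>0$. Choose an $\w$-tame $J$ that makes $S$ holomorphic and is generic on $M\setminus S$. By~\eqref{index}, all other embedded $J$-holomorphic spheres have classes in $\mS_K^{\ge-1}$, on which $v$ is positive. Theorem~\ref{tamecone} gives a form in $\Omega_v$ taming $J$, and $S$ is symplectic for this form. This proves the first assertion.

The second follows once we know that $\mS_u^{\ge-1}$ determines the canonical class of $u$. If $u$ is reduced, this set contains the standard basis. Hence it spans $H_2(M;\ZZ)$ for every $u$, and \eqref{adj} determines $K$.
\end{proof}

\section{Stability of \texorpdfstring{$\Symp(M,\w)$}{Symp(M,w)}}\label{sec:stability}

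Fix $2\le n\le\infty$ and two classes $u,v\in\mC_K$ in one level $n$ chamber. Let
\[P=\{(\w,\w',J)\mid \w\in\Omega_u,\ \w'\in\Omega_v,\ \text{both $\w$ and $\w'$ tame }J\}.\]
As in~\cite{McD01}, we use the fact that the forms taming a given $J$ form a convex set.

\begin{prp}\label{lifting}
Let $0\le d\le2n-1$. Given a map $D^d\to\Omega_u$, every lift to $P$ of its restriction to $\partial D^d$ extends to a lift on $D^d$. The same holds with $\Omega_v$ in place of $\Omega_u$.
\end{prp}

\begin{proof}
We are given $\w_t$ for $t\in D^d$, and $(\w'_t,J_t)$ for $t\in\partial D^d$. The structures tamed by a given form make up a contractible space, so we can extend $J_t$ over $D^d$ with $\w_t$ taming $J_t$. Tameness is an open condition. Hence there is a collar $V_0$ of $\partial D^d$, open in $D^d$, such that $\w'_{t/|t|}$ tames $J_t$ for all $t$ in the closure of $V_0$. (If $d=0$, the collar is empty.) Perturb $J_t$ as in Section~\ref{generic}, with $Q=D^d\setminus V_0$, by so little that these tameness conditions persist.

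Let $s\in Q$, and let $C$ be an embedded $J_s$-holomorphic sphere. By~\eqref{index} and $d\le2n-1$, we have $C^2\ge-n$. Since $C$ is $\w_s$-symplectic, its class lies in $\mS_K^{\ge-n}$ and $u\cdot C>0$. As $v\in\Sigma_n(u)$, it follows that $v\cdot C>0$. By Theorem~\ref{tamecone}, some form in $\Omega_v$ tames $J_s$. This form also tames $J_t$ for $t$ near $s$.

Thus $Q$ is covered by open subsets $V_1,\dots,V_m$ of the interior of $D^d$, with forms $\tau_j\in\Omega_v$ that tame $J_t$ for all $t\in V_j$. Let $\chi_0,\dots,\chi_m$ be a partition of unity subordinate to $V_0,\dots,V_m$, and put
\[\w'_t=\chi_0(t)\,\w'_{t/|t|}+\sum_{j=1}^m\chi_j(t)\,\tau_j.\]
This form is closed, has class $v$, and tames $J_t$. On $\partial D^d$ it is the given form. So $(\w_t,\w'_t,J_t)$ is the required lift. The roles of $u$ and $v$ are symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
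Let $\w\in\Omega_u$ and $\w'\in\Omega_v$. By Proposition~\ref{lifting}, the projections $\Omega_u\leftarrow P\to\Omega_v$ are $(2n-1)$-connected. That is, for all base points they induce bijections on $\pi_j$ for $j\le2n-2$ and surjections on $\pi_{2n-1}$. By Proposition~\ref{sameDiff}, they are equivariant for the group $G=\Diff_u(M)=\Diff_v(M)$.

We now pass to homotopy quotients, as in~\cite{AGK09}. The maps
\[EG\times_G\Omega_u\longleftarrow EG\times_GP\longrightarrow EG\times_G\Omega_v\]
are maps of bundles over $BG$ that are $(2n-1)$-connected on fibres, so they are $(2n-1)$-connected. By~\eqref{fibration}, the outer spaces are $EG/\Symp(M,\w)$ and $EG/\Symp(M,\w')$, which are classifying spaces of the two symplectomorphism groups. Hence, for $0\le i\le2n-3$, we obtain isomorphisms of groups
\[\pi_i\Symp(M,\w)\cong\pi_{i+1}(EG\times_GP)\cong\pi_i\Symp(M,\w').\]
If $n=\infty$, both maps are weak homotopy equivalences. Taking loop spaces shows that $\Symp(M,\w)$ and $\Symp(M,\w')$ are weakly homotopy equivalent.
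\end{proof}

\end{document}
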